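\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short solution of the General Lotto game with a private budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a General Lotto game, two players compete for battlefields under budget constraints that hold in expectation. Paarporn, Chandan, Alizadeh and Marden solved the version in which one player privately learns whether its budget is high or low. Their payoff formula has five branches, which they establish through all-pay auctions, a nonlinear system, and separate constructions in different parameter regions. In this paper, we give an elementary proof with one construction for all regions. We show that the equilibrium payoff is the largest amount by which the minimum of three lines exceeds a parabola. The five branches are the five possible positions of the maximizer. The method also solves the game for any finite number of budget types.
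\end{abstract}

\section{Introduction}

Competitors often commit resources without knowing how strong their rival is. A bidder may not know a rival's financing, and a network defender may not know the means of an attacker. The uninformed side must then decide which of its possible opponents are worth fighting.

In this paper, we consider the model of this decision introduced by Paarporn, Chandan, Alizadeh and Marden \cite{PCAM}. It is a General Lotto game in which player $\mca$ has a private budget with two possible values, and player $\mcb$ has a public budget. Their main theorem \cite[Theorem 2.1]{PCAM} gives the equilibrium payoff of every instance. We give a simpler proof of that theorem.

The proof starts from three options for $\mcb$: concede to both types of $\mca$, contest only the low type, or contest both. Each option yields an upper bound on the payoff of $\mca$. The same three options describe the budget constraints that $\mca$ meets when it spreads its allocation with constant density, and this yields the matching lower bound.

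\subsection{Contributions}

\noindent{\bf One equilibrium construction for all regions.} We reduce the game to maximizing a concave function of one variable (Proposition \ref{prop:value}). Both equilibrium strategies are read off from the maximizer, and locating the maximizer gives the five-region formula (Theorem \ref{thm:main}). The complete proof is Appendix \ref{app:main}. It uses no auction theory, no minimax theorem, and no earlier result on Lotto games. It also identifies three slips in the printed description of the regions, which we correct.

\vspace{2mm}

\noindent{\bf More than two budget types.} With one further step, the argument covers any finite budget distribution (Theorem \ref{thm:many}). This case was left open in \cite{PCAM}. It is not needed for Theorem \ref{thm:main}.

\subsection{Related works}

The complete information game was solved in \cite{BC,Myerson,SP,Hart08}, and \cite{KR} treats general battlefield values. From this literature we take the basic device: against a uniform distribution, the probability of winning is bounded by a linear function of the allocation. Scaling allocations by battlefield values is also standard. The passage between budgets and per-unit costs is developed in \cite{Hart16}.

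The closest work is \cite{PCAM}, which contains the only earlier proof of the theorem that we know. In one region it applies Siegel's algorithm for all-pay auctions \cite{Siegel} and solves a three-case system for three Lagrange multipliers. Four more regions are handled by other constructions, and best responses are checked for each family of strategies. Several of our ingredients appear there: the two types act ex ante as one mixed strategy, $\mcb$ may concede to the high type, and strategies of $\mca$ can be obtained by interpolation. Our quantity $r^2/2$ plays the role of their multiplier for $\mcb$. The new point is that this one parameter determines an equilibrium in every region. The theorem is applied to resource assignment in \cite{PCAM} and to signaling in \cite{PB}. We do not revisit these applications.

Symmetric budget uncertainty is studied in \cite{AM} for Blotto games. Feng and Hobson \cite{FH} solve a symmetric contest with random initial wealth using convex-order constraints, of which \eqref{eq:spend} below is a relative. Convex envelopes are used for a different informational variant of the Lotto game in \cite{BGL}. The extra step for many types adapts the transfer argument of Hardy, Littlewood and P\'olya \cite{HLP}.

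\section{Equilibrium characterizations}

We recall the two models in the notation of \cite{PCAM}, and then state the result.

\subsection{General Lotto games}

There are $n$ battlefields with values $v_j>0$, normalized so that $\sum_j v_j=1$. A player with budget $A$ chooses from the set $\F(A)$ of distributions of vectors $x\in\mathbb{R}_{\ge0}^n$ with $\E\sum_j x_j\le A$. If $\mca$ and $\mcb$ draw $x\sim F_\mca$ and $y\sim F_\mcb$ independently, then $\mca$ receives
\[
u_\mca(F_\mca,F_\mcb)\triangleq\sum_{j=1}^n v_j\Pr(x_j>y_j),
\]
and $\mcb$ receives $1-u_\mca$. As in \cite{PCAM}, ties go to $\mcb$.

\subsection{Bernoulli General Lotto games}

Let $\Prob_\mca=(A^h,A^\ell,p)$ with $A^h\ge A^\ell\ge0$. In the game $\mathrm{BL}(\Prob_\mca,B)$, player $\mca$ has budget $A^h$ with probability $p$, and budget $A^\ell$ with probability $q\triangleq1-p$. Only $\mca$ sees the outcome. It therefore chooses a pair $(F^h,F^\ell)\in\F(A^h)\times\F(A^\ell)$, while $\mcb$ chooses one $F_\mcb\in\F(B)$. The payoff to $\mca$ is
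\[
U_\mca\triangleq p\,u_\mca(F^h,F_\mcb)+q\,u_\mca(F^\ell,F_\mcb),
\]
and the payoff to $\mcb$ is $1-U_\mca$. An \emph{equilibrium} is a profile from which neither player gains by deviating. We write $\bar A\triangleq pA^h+qA^\ell$, and call an instance \emph{nondegenerate} if $0<p<1$, $\bar A>0$ and $B>0$.

\subsection{Equilibrium payoffs in Bernoulli General Lotto games}

\begin{theorem}[{\cite[Theorem 2.1]{PCAM}}]\label{thm:main}
Every game $\mathrm{BL}(\Prob_\mca,B)$ has an equilibrium. All its equilibria give $\mca$ the same payoff $\pi_\mca$, and give $\mcb$ the payoff $1-\pi_\mca$. In a nondegenerate instance,
\begin{equation}\label{eq:five}
\pi_\mca=
\begin{cases}
\frac{\bar A}{2B}, &\text{in }\R_1,\\[1mm]
1-\frac{B}{2\bar A}, &\text{in }\R_2,\\[1mm]
p+q\left(1-\frac{B}{2A^\ell}\right), &\text{in }\R_3,\\[1mm]
p+q\frac{A^\ell}{2B}, &\text{in }\R_4,\\[1mm]
p+q\frac{A^\ell}{A^h}+\frac{\sqrt{\bar A(\bar A-pA^h)}}{A^h}
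-\frac{B\left(\sqrt{qA^\ell}+\sqrt{\bar A}\right)^2}{2(A^h)^2}, &\text{in }\R_5.
\end{cases}
\end{equation}
The regions, which cover all pairs $(A^h,A^\ell)$, are
\begin{align*}
\R_1&\triangleq\{\bar A\le B\}\setminus(\R_4\cup\R_5),\\
\R_2&\triangleq\left\{\bar A\ge B,\ \ A^\ell\ge\tfrac{q}{1+q}A^h\right\},\\
\R_3&\triangleq\left\{A^h\ge(2+\tfrac pq)B,\ \ B\le A^\ell\le\tfrac{q}{1+q}A^h\right\},\\
\R_4&\triangleq\left\{A^h\ge(2+\tfrac pq)B,\ \ \tfrac{pB^2}{q(A^h-2B)}\le A^\ell\le B\right\},\\
\R_5&\triangleq\left\{A^h\ge B,\ \ A^\ell\le B\cdot H(A^h/B)\right\},
\end{align*}
where
\[
H(z)\triangleq
\begin{cases}
\frac{p(z-1)^2}{q(2-z)}, &1\le z\le 2-p,\\[1mm]
\frac{q}{1+q}z, &2-p<z\le 2+\frac pq,\\[1mm]
\frac{p}{q(z-2)}, &z>2+\frac pq.
\end{cases}
\]
If $\bar A=0$ or $B=0$, then $\pi_\mca$ is the probability that the budget of $\mca$ is positive. If $p\in\{0,1\}$ and $\bar A,B>0$, then $\pi_\mca$ is given by the first branch when $\bar A\le B$, and by the second otherwise.
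\end{theorem}

The five expressions are those of \cite{PCAM}, and they agree where regions share a boundary. The regions differ from the printed ones in three places, where the printed statement cannot be read literally.
\begin{itemize}
\item In $\R_3$, the printed condition $1\le A^\ell$ should be $B\le A^\ell$, as it is in the appendix of \cite{PCAM}.
\item The printed $\R_5$ includes the segment $A^\ell=0$, $A^h<B$, where the fifth expression can be negative. The first expression is the correct one there, in agreement with \cite[Proposition A.1, Case 1]{PCAM}.
\item The printed $\R_1$ does not exclude $\R_4$, although the regions are declared disjoint. For example, $(A^h,A^\ell,p,B)=(5,0.5,0.1,1)$ lies in both, and the two expressions give $0.475$ and $0.325$. The payoff is $0.325$.
\end{itemize}

We derive Theorem \ref{thm:main} from a formula that has no cases. Put $a\triangleq\sqrt{\bar A}$ and $b\triangleq\sqrt{qA^\ell}$, and define three lines $L_i(r)=\alpha_i+\beta_i r$ and their minimum:
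\begin{equation}\label{eq:lines}
L_0(r)\triangleq1,\qquad L_1(r)\triangleq p+br,\qquad L_2(r)\triangleq ar,\qquad w(r)\triangleq\min_i L_i(r).
\end{equation}
The line $L_i$ corresponds to $\mcb$ contesting the $i$ lowest types.

\begin{proposition}\label{prop:value}
Every nondegenerate instance has an equilibrium, and every equilibrium gives $\mca$ the payoff
\begin{equation}\label{eq:value}
\pi_\mca=\max_{r>0}\left\{w(r)-\tfrac12Br^2\right\}.
\end{equation}
\end{proposition}

Appendix \ref{app:main} proves the proposition, with explicit strategies, and then evaluates the maximum. The maximizer lies on one of the lines $L_1,L_2$ or at one of the three crossings, which accounts for the five regions.

\section{More than two budget types}

Now let $\mca$ privately receive the budget $A_i$ with probability $p_i>0$, where $0\le A_1\le\dots\le A_m$. The game is otherwise unchanged. For $j=0,\dots,m$, put
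\[
\alpha_j\triangleq\sum_{i>j}p_i,\qquad
\beta_j\triangleq\Big(\sum_{i\le j}p_iA_i\Big)^{1/2},\qquad
w(r)\triangleq\min_j(\alpha_j+\beta_jr).
\]

\begin{theorem}\label{thm:many}
If $A_m>0$ and $B>0$, this game has an equilibrium, and every equilibrium gives $\mca$ the payoff \eqref{eq:value}.
\end{theorem}

For $m=2$ this is Proposition \ref{prop:value}. The proof is in Appendix \ref{app:many}.

\section{Conclusion}

This paper derives the equilibrium payoffs of Bernoulli General Lotto games from two short payoff bounds and one first-order condition. Each additional budget type adds one line to the formula. It would be of interest to find a similar formula when both budgets are private.

\appendix

\section{Equilibrium characterizations of Bernoulli Lotto games}\label{app:main}

This appendix proves Proposition \ref{prop:value} and Theorem \ref{thm:main}. The game is constant-sum. It therefore suffices to find a strategy of $\mca$ that guarantees $U_\mca\ge\pi_\mca$ and a strategy of $\mcb$ that guarantees $U_\mca\le\pi_\mca$. Such a pair is an equilibrium, and every equilibrium then pays $\pi_\mca$.

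\subsection{Reductions}

\noindent{\bf Degenerate instances.} If $\bar A=0$ or $B=0$, one player allocates zero almost surely, and $\mca$ can win exactly when its budget is positive. If $p\in\{0,1\}$, only the budget $\bar A$ occurs. Since $\F(\bar A)$ is convex, the game is equivalent to the one with $\Prob_\mca=(\bar A,\bar A,\frac12)$, which lies in $\R_1$ if $\bar A\le B$ and in $\R_2$ otherwise. From now on the instance is nondegenerate.

\vspace{2mm}

\noindent{\bf One battlefield.} Given a scalar random allocation $X$, let $\mca$ send $v_jX$ to battlefield $j$. This costs $\E X$. Given any random allocation $y$ of $\mcb$, independently draw an index $J$ with $\Pr(J=j)=v_j$, and put $Y=y_J/v_J$. Then
\[
\E Y=\E\sum_jy_j\qquad\text{and}\qquad\sum_jv_j\Pr(v_jX>y_j)=\Pr(X>Y).
\]
The same computation applies, type by type, with the players exchanged. Hence every guarantee on one battlefield carries over to $n$ battlefields, and we take $n=1$.

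\subsection{Equilibrium strategies}

\begin{lemma}\label{lem:A}
For every $r>0$, player $\mca$ has a strategy that guarantees $U_\mca\ge w(r)-\frac12Br^2$.
\end{lemma}

\begin{proof}
Write $w=w(r)\in(0,1]$ and $t_+=\max\{t,0\}$. Let $V$ be uniform on $[0,1]$, and let $F$ be the law of
\[
X\triangleq\frac{2}{r^2}(w-V)_+.
\]
For every $y\ge0$ we have $\Pr(X>y)\ge w-\frac12r^2y$. Taking the expectation over the allocation of $\mcb$ shows that $F$ gives the stated guarantee. It remains to write $F=pF^h+qF^\ell$ with each type within its budget.

Integration gives
\begin{equation}\label{eq:spend}
\E\left[X\,\mathbf 1\{V>u\}\right]=\frac{(w-u)_+^2}{r^2}\qquad(0\le u\le1).
\end{equation}
Taking $u=0$ and using $w\le ar$, we get $\E X\le\bar A$. Taking $u=p$ and using $w\le p+br$, we see that the law $G$ of $X$ conditional on $V>p$ has mean at most $b^2/q=A^\ell$.

If $\E X\le A^\ell$, let both types play $F$. Otherwise, some mixture $F^\ell$ of $G$ and $F$ has mean exactly $A^\ell$. As measures, $qG\le F$ and $qF\le F$, so $qF^\ell\le F$. Thus $F^h\triangleq(F-qF^\ell)/p$ is a probability distribution, and its mean is $(\E X-qA^\ell)/p\le A^h$.
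\end{proof}

\begin{lemma}\label{lem:B}
Let $r>0$, and let $Y_i$ be uniform on $[0,2\beta_i/r]$, with $Y_i=0$ if $\beta_i=0$. Then $\E Y_i=\beta_i/r$, and against $Y_i$ every strategy of $\mca$ has
\[
U_\mca\le\alpha_i+\tfrac12\beta_ir=L_i(r)-\tfrac12\beta_ir.
\]
\end{lemma}

\begin{proof}
The types other than the $i$ lowest have total probability $\alpha_i$, so they contribute at most $\alpha_i$ to $U_\mca$. The probability-weighted budgets of the $i$ lowest types sum to $\beta_i^2$. If $\beta_i=0$, these types allocate zero and win nothing. If $\beta_i>0$, an allocation $x$ beats $Y_i$ with probability at most $xr/(2\beta_i)$. These types then contribute at most $\beta_i^2\cdot r/(2\beta_i)=\frac12\beta_ir$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:value}]
The function $w(r)-\frac12Br^2$ is strictly concave on $[0,\infty)$. It increases near $0$, where $w(r)=ar$, and it tends to $-\infty$. So it has a unique maximizer $r^*>0$, characterized by the condition that $Br^*$ lies between the two one-sided derivatives of $w$ at $r^*$. Equivalently, there are probabilities $\theta_i$, at most two of them nonzero, such that
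\begin{equation}\label{eq:foc}
\sum_i\theta_i\beta_i=Br^*\qquad\text{and}\qquad L_i(r^*)=w(r^*)\ \text{ whenever }\theta_i>0.
\end{equation}
Apply Lemma \ref{lem:B} with $r=r^*$, and let $\mcb$ play $Y_i$ with probability $\theta_i$. By \eqref{eq:foc}, this costs exactly $B$, and it guarantees
\[
U_\mca\le\sum_i\theta_i\left(L_i(r^*)-\tfrac12\beta_ir^*\right)=w(r^*)-\tfrac12B(r^*)^2.
\]
Lemma \ref{lem:A} with $r=r^*$ gives the matching guarantee for $\mca$.
\end{proof}

\subsection{The five regions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Dividing all budgets by $B$ changes neither the payoff, nor the expressions in \eqref{eq:five}, nor membership in the regions. So let $B=1$. Since $a^2-b^2=pA^h$, the lines $L_1$ and $L_2$ cross at
\[
s\triangleq\frac{p}{a-b}=\frac{a+b}{A^h},
\]
and $L_2$ is the lower one to the left of $s$. Put $\rho\triangleq b/a\in[0,1)$ and $k\triangleq A^h-1$. The two expressions for $s$ give
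\[
as\le1\iff\rho\le q,\qquad s\le a\iff\rho\le k,\qquad s\ge b\iff k\rho\le1,
\]
and likewise with all inequalities reversed.

We now list the ways to satisfy \eqref{eq:foc}. If $\theta$ uses one line, then $r^*$ is its slope, and that line must be lowest at $r^*$. This line cannot be $L_0$, because $r^*>0$. If $\theta$ uses two lines, then $r^*$ is their crossing point. It must lie between their slopes, and the third line must not be lower there. These requirements give the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l|l}
\text{row}&\text{lines}&r^*&\text{conditions}&w(r^*)-\frac12(r^*)^2\\\hline
1&L_2&a&\bar A\le1,\ \ \rho\ge k&\bar A/2\\
2&L_0,L_2&1/a&\bar A\ge1,\ \ \rho\ge q&1-1/(2\bar A)\\
3&L_0,L_1&q/b&A^\ell\ge1,\ \ \rho\le q&1-q/(2A^\ell)\\
4&L_1&b&A^\ell\le1,\ \ k\rho\ge1&p+qA^\ell/2\\
5&L_1,L_2&s&\rho\le q,\ \ \rho\le k,\ \ k\rho\le1&as-s^2/2
\end{array}
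\]
Since \eqref{eq:foc} characterizes the maximizer, at least one row applies, and every row that applies gives $\pi_\mca$. The last column is \eqref{eq:five}; for row 5, note that $as=(\bar A+ab)/A^h$ and $b^2=\bar A-pA^h$.

It remains to match rows with regions. We have $\rho^2=qA^\ell/(pA^h+qA^\ell)$. Hence, for $0\le t<1$,
\[
\rho\le t\iff A^\ell\le T(t)\triangleq\frac{pA^ht^2}{q(1-t^2)},
\]
and likewise with both inequalities reversed. Whenever the argument lies in $[0,1)$, substitution gives
\[
T(k)=\frac{p(A^h-1)^2}{q(2-A^h)},\qquad T(q)=\frac{q}{1+q}A^h,\qquad T(1/k)=\frac{p}{q(A^h-2)}.
\]
\begin{itemize}
\item Row 2 says $\bar A\ge1$ and $A^\ell\ge T(q)$. This is $\R_2$.
\item Row 3 says $1\le A^\ell\le T(q)$, which forces $A^h\ge2+p/q$. This is $\R_3$.
\item Row 4 says $k>1$ and $T(1/k)\le A^\ell\le1$, which forces $A^h\ge2+p/q$. This is $\R_4$.
\item Row 5 says $k\ge0$ and $A^\ell\le T(\min\{k,q,1/k\})$, where $1/0=\infty$. The minimum is $k$, $q$ or $1/k$ according as $k\le q$, $q\le k\le1/q$ or $k\ge1/q$. These are the three branches of $H(A^h)$, so this is $\R_5$.
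\end{itemize}
A point outside $\R_2,\dots,\R_5$ must satisfy row 1, so it lies in $\R_1$. Hence the regions cover all pairs. Finally, a point of $\R_1$ satisfies neither row 4 nor row 5, and it does not satisfy row 3, which forces $\bar A>1$. So it satisfies row 1, or row 2 with $\bar A=1$. In both cases $\pi_\mca=\bar A/2$.
\end{proof}

\section{Equilibria with finitely many budget types}\label{app:many}

\begin{proof}[Proof of Theorem \ref{thm:many}]
The reduction to one battlefield, Lemma \ref{lem:B} and the proof of Proposition \ref{prop:value} apply unchanged to the $m+1$ lines, with $a=\beta_m$. We only need to divide the law $F$ of Lemma \ref{lem:A} among $m$ types.

Start by giving type $i$ the law $F_i$ of $X$ conditional on $\alpha_i<V\le\alpha_{i-1}$, and let $z_i$ denote the mean of $F_i$. Then $\sum_ip_iF_i=F$. By \eqref{eq:spend} and $w\le\alpha_d+\beta_dr$,
\begin{equation}\label{eq:partial}
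\sum_{i\le d}p_iz_i\le\sum_{i\le d}p_iA_i\qquad(d=1,\dots,m).
\end{equation}
Suppose some type overspends, and let $j$ be the first one. By \eqref{eq:partial}, some $i<j$ has $z_i<A_i\le A_j<z_j$. Move $F_i$ and $F_j$ linearly, at the same rate, towards their average $(p_iF_i+p_jF_j)/(p_i+p_j)$. This preserves $p_iF_i+p_jF_j$. The two means would eventually coincide, so there is a first moment at which $z_i=A_i$ or $z_j=A_j$. Stop there.

Condition \eqref{eq:partial} still holds for $d<j$, because no type before $j$ overspends. It holds for $d\ge j$, because those sums are unchanged. Each step adds a type that spends exactly its budget, and such a type is never altered again. After at most $m$ steps, no type overspends.
\end{proof}

\end{document}
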